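\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage[bookmarks=false]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{letterthm}{Theorem}
\renewcommand{\theletterthm}{\Alph{letterthm}}
\theoremstyle{definition}
\newtheorem{defs}[theo]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\ovt}{\mathbin{\overline{\otimes}}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\cspan}{\overline{\operatorname{span}}}

\begin{document}

\title{A short proof of the solidity of type III Bernoulli crossed products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Marrakchi's theorem that a Bernoulli crossed product $(A_0,\varphi_0)^{\ovt \Gamma}\rtimes \Gamma$ with an arbitrary amenable base is solid relatively to $\mathcal{L}(\Gamma)$, including its conclusions on fullness and primeness. The proof does not use malleability. It rests on a single Hilbert space inequality for the automorphism which exchanges each tensor factor with an independent copy with probability $t$.
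\end{abstract}

\maketitle

\section{Introduction}

A von Neumann algebra is \emph{solid} if each of its subalgebras with expectation is the direct sum of an amenable algebra and of a family of non-amenable factors. This property was introduced, in a different formulation, by Ozawa \cite{Oz04}, who established it for the von Neumann algebras of hyperbolic groups. Bernoulli crossed products satisfy a relative version of it. In the tracial case this is a theorem of Chifan and Ioana \cite{CI10}, which followed work of Ozawa on exact groups \cite{Oz06}. The general case is the main theorem of Marrakchi's paper \cite{Ma17}, and our purpose is to give a simpler proof of it.

\begin{letterthm}[Marrakchi] \label{solid}
Let $\Gamma$ be a countable group, let $A_0$ be an amenable von Neumann algebra with separable predual and let $\varphi_0$ be a faithful normal state on $A_0$. Put $M=(A_0,\varphi_0)^{\ovt \Gamma}\rtimes \Gamma$. If $Q \subset 1_QM1_Q$ is with expectation and $Q \nprec_M \mathcal{L}(\Gamma)$, then $1_Q$ is the sum of a finite or infinite sequence of projections $z_0,z_1,\dots \in \mathcal{Z}(Q)$ such that
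\begin{itemize}
\item $Qz_0$ is amenable,
\item $Qz_n$ is a full prime factor for every $n \geq 1$.
\end{itemize}
Moreover, $M$ is a full prime factor when $\Gamma$ is non-amenable and $A_0 \neq \C$, and $M$ is solid when $\mathcal{L}(\Gamma)$ is solid.
\end{letterthm}

The proof in \cite{Ma17}, like that of \cite{CI10}, uses Ioana's free product variant \cite{Io07} of Popa's s-malleable deformation \cite{Po06}. A bimodule computation in the free product gives spectral gap. Spectral gap makes the deformation converge uniformly on the center of a properly non-amenable subalgebra. This produces an intertwiner at small time, which is carried to time $1$ by repeated doubling. A dichotomy then locates the center either in $\mathcal{L}(\Gamma)$ or in a finite tensor power of $A_0$, and the second case is excluded with a theorem of Pisier on completely bounded projections. Finally, fullness is derived from a structure theorem of Houdayer and Ueda for non-full factors. The later extensions by Vaes and Verjans \cite[Theorem 2.1]{VV22} and by Isono \cite[Theorem D]{Is25} are also based on malleable deformations.

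We keep Popa's spectral gap principle \cite{Po08}, but we need none of the steps just listed. Instead we compute the relative commutant in the ultrapower, which handles the center and the central sequences at the same time.

\begin{letterthm} \label{ultra}
Let $M$ be as in Theorem \ref{solid} and let $Q \subset 1_QM1_Q$ be a properly non-amenable subalgebra with expectation such that $Q \nprec_M \mathcal{L}(\Gamma)$. Then
\[ Q' \cap 1_QM^\omega 1_Q = Q' \cap 1_QM1_Q, \]
and this algebra is discrete.
\end{letterthm}

Here is the idea. Let $\cH \subset L^2(M^\omega)$ be the $M$-$M$-bimodule generated by $\mathcal{L}(\Gamma)^\omega$. Mixing shows that $\cH \ominus L^2(M)$ has no $Q$-central vectors. A vector orthogonal to $\cH$ has, loosely speaking, at least one tensor entry whose position or value escapes to infinity. Let $\theta_t$ move each entry to a second copy of $A_0$, independently and with probability $t$. Then an escaping entry is moved with probability at least $t$. This gives an injective map from $\cH^\perp$ into a fixed weakly coarse bimodule, and the map is bimodular up to the twist by $\theta_t$. Its lower bound $\sqrt{t}$ is small, but its polar part is an isometry. We can therefore let $t$ tend to $0$, instead of having to reach $t=1$.

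Several ingredients have precedents. The study of $L^2(M^\omega)$ as an $M$-$M$-bimodule in connection with solidity comes from Ozawa \cite{Oz10}, and statements in the style of Theorem \ref{ultra} are known as $\omega$-solidity; see \cite{HR15,KW26} for type $\mathrm{III}$ algebras. The appearance of the basic construction in Lemma \ref{induced} is an ultrapower counterpart of a technique used for relatively biexact algebras in \cite{DKE24,TY25,KEY26}. Lemma \ref{absorb} is Popa's mixing argument \cite[Section 3]{Po06}, and we use it for primeness as in \cite{Ma17}. Lemma \ref{states} is an instance of the principle that a normal conditional expectation is determined by its restriction to the relative commutant \cite{CD75}. Lemma \ref{coarse} is the usual argument for tensor product dilations, as in \cite{Po08,Bo12}. The automorphism $\theta_t$ dilates the resampling noise of probability theory \cite{BKS99}. Our contribution is the combination of Theorem \ref{twist} and Lemma \ref{noise}. No result of \cite{Ma17} is used, and the general theorems that we quote are stated in Section 2.

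After the preliminaries of Section 2, we treat mixing inclusions in Section 3 and the abstract spectral gap argument in Section 4. Section 5 contains the three computations which are specific to Bernoulli actions, followed by the proofs of the two theorems.

\tableofcontents

\section{Preliminaries}

Von Neumann algebras are $\sigma$-finite and bimodules are normal. An algebra is \emph{diffuse} if it has no minimal projection, \emph{discrete} if it has no diffuse direct summand, and \emph{properly non-amenable} if it has no amenable direct summand. A subalgebra $Q \subset 1_QM1_Q$ is \emph{with expectation} if there is a faithful normal conditional expectation $E_Q: 1_QM1_Q \rightarrow Q$. In that case $Q' \cap 1_QM1_Q$ and $Q \vee (Q' \cap 1_QM1_Q)$ are with expectation too, and $E_Q$ is \emph{implemented} by a $Q$-$Q$-bimodular isometry
\[ W: L^2(Q) \rightarrow 1_QL^2(M)1_Q, \qquad W^*xW=E_Q(x) \quad (x \in 1_QM1_Q), \]
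see \cite[Chapter IX, Section 4]{Ta03}. For a unital inclusion $N \subset M$ with a given expectation $E_N$, we regard $L^2(N)$ as a subspace of $L^2(M)$ and write $e_N$ for the projection onto it. The \emph{basic construction} $\langle M,N \rangle$ is the commutant of the right action of $N$ on $L^2(M)$. The span of $Me_NM$ is weak$^*$ dense in it, and it is semifinite if $N$ is finite. We will use Tomiyama's theorem \cite{To59}: \emph{the range of a normal conditional expectation on a semifinite von Neumann algebra is semifinite}.

We always equip $M$ with a faithful normal state $\varphi$, preserved by the given expectation $E_N$, and we write $\Omega=\varphi^{1/2} \in L^2(M)$. The elements which are analytic for the modular flow form a dense $*$-subalgebra, and each of them satisfies $b\Omega=\Omega b'$ for some $b' \in M$.

\subsection*{Bimodules}
Let $H$ be an $M$-$M$-bimodule and let $Q \subset 1_QM1_Q$ be a subalgebra. We denote by $\Hom_Q(H)$ the space of bounded $Q$-$Q$-bimodular maps $T: L^2(Q) \rightarrow H$. These maps play the role of $Q$-central vectors in the absence of a trace. If $y \in B(H)$ commutes with the right action of $Q$, then $T^*yT \in Q$, and the map $y \mapsto T^*yT$ is normal, completely positive and $Q$-bimodular. In particular $T^*T \in \mathcal{Z}(Q)$, and the polar part of $T$ belongs to $\Hom_Q(H)$.

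We call $H$ \emph{weakly coarse} if
\begin{equation} \label{min}
\Big\| \sum_{i} a_i \xi b_i \Big\| \leq \Big\| \sum_{i} a_i \otimes b_i^{op} \Big\|_{\min} \|\xi\|
\end{equation}
for all $\xi \in H$ and all finite families $a_i,b_i \in M$. This inequality passes to multiples, to sub-bimodules and to Hilbert space ultrapowers. An algebra $A$ is amenable if and only if $L^2(A)$ is a weakly coarse $A$-$A$-bimodule. Since relative tensor products preserve weak containment, $L^2(M) \otimes_A L^2(M)$ is weakly coarse whenever $A \subset M$ is amenable. We refer to \cite{AD95} for these facts.

\subsection*{Ultraproducts}
Fix a free ultrafilter $\omega$ on $\mathbb{N}$. Let $M^\omega$ be the Ocneanu ultrapower of $M$ (see \cite{AH14}), with its faithful normal conditional expectation $E^\omega: M^\omega \rightarrow M$ given by the weak$^*$ limit along $\omega$, and with the state $\varphi \circ E^\omega$. The map $(x_n)^\omega\Omega \mapsto (x_n\Omega)_n$ embeds $L^2(M^\omega)$ in the Hilbert space ultrapower of $L^2(M)$, compatibly with the left and right actions of $M$. Bounded operators on $L^2(M)$ act entrywise on this Hilbert space ultrapower, and we keep the same notation for them. If $N \subset M$ is with expectation, then $N^\omega \subset M^\omega$, and $e_N$ restricts to the projection of $L^2(M^\omega)$ onto $L^2(N^\omega)$. We put
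\[ \cH(N,M)=\cspan \{ ay\zeta \mid a \in M, \; y \in N^\omega, \; \zeta \in L^2(M) \} \subset L^2(M^\omega). \]
This is an $M$-$M$-bimodule which contains $L^2(M)$ and $L^2(N^\omega)$.

A factor $P$ with separable predual is full if $P' \cap P^\omega=\C$ \cite{Co74}. Every diffuse algebra $D$ has a diffuse abelian subalgebra with expectation \cite[Lemma 2.1]{HU16}. A weakly null sequence of unitaries in this subalgebra shows that
\begin{equation} \label{unitary}
\text{if $D$ is diffuse, there is $u \in \mathcal{U}(D^\omega)$ with $E^\omega(u)=0$.}
\end{equation}

\subsection*{Popa's intertwining theory}
We only intertwine into a \emph{finite} subalgebra with expectation $N \subset M$. Let $Q \subset 1_QM1_Q$ be with expectation. Then $Q \prec_M N$ means that there are projections $p \in Q$ and $r \in N$, a unital normal $*$-morphism $\pi: pQp \rightarrow rNr$ and a non-zero partial isometry $v \in rMp$ with $\pi(x)v=vx$ for all $x \in pQp$. The usual requirement that $\pi(pQp)$ be with expectation is automatic here. If $Q \nprec_M N$, the same clearly holds for all corners of $Q$. The following form of Popa's criterion \cite{Po06} is taken from Houdayer and Isono.

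\begin{theo}[{\cite[Theorem 4.3 and Lemma 4.8]{HI17}}] \label{popa}
Let $Q$ and $N$ be as above.
\begin{enumerate}
\item If $Q$ is finite, then $Q \nprec_M N$ if and only if there is a net $u_i \in \mathcal{U}(Q)$ such that $E_N(au_ib) \rightarrow 0$ $*$-strongly for all $a,b \in M$.
\item If $Q \prec_M N$ and $D \subset Q$ is a unital subalgebra with expectation, then $D \prec_M N$.
\end{enumerate}
\end{theo}

\section{Mixing inclusions}

In this section $N \subset M$ is a finite subalgebra with expectation $E_N$. We write $N^\omega \ominus N$ for $N^\omega \cap \ker E^\omega$.

\begin{defs}
We call the inclusion $N \subset M$ \emph{mixing} if
\[ E^\omega(v^*aw)=E^\omega(v^*E_N(a)w) \quad \text{for all } a \in M \text{ and } v,w \in N^\omega \ominus N. \]
\end{defs}

\begin{lem} \label{induced}
Let $N \subset M$ be mixing and let $Q \subset 1_QM1_Q$ be with expectation. If $Q \nprec_M N$, then $\Hom_Q(\cH(N,M) \ominus L^2(M))=0$.
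\end{lem}
\begin{proof}
Let $X$ be the $N$-$M$-bimodule $\cspan \, (N^\omega \ominus N)L^2(M)$. Mixing says that $\langle a\xi,\eta \rangle=\langle E_N(a)\xi,\eta \rangle$ for $a \in M$ and $\xi,\eta \in X$. Hence
\[ \cH(N,M) \ominus L^2(M)=\cspan \, MX \simeq L^2(M) \otimes_N X. \]
So the left action of $M$ on this bimodule extends to a normal action of the semifinite algebra $\langle M,N \rangle$, which commutes with the right action of $M$.

Suppose that $T$ is a non-zero element of $\Hom_Q(\cH(N,M) \ominus L^2(M))$. We may assume that $z=T^*T$ is a projection. Then $y \mapsto T^*yT$ is a normal conditional expectation from $z\langle M,N \rangle z$ onto $Qz$, so $Qz$ contains a non-zero finite projection $p$ by Tomiyama's theorem. Choose a normal tracial state $\tau$ on $pQp$. The normal state $\rho(y)=\tau(pT^*yTp)$ on $\langle M,N \rangle$ satisfies $\rho(uyu^*)=\rho(y)$ for all $u \in \mathcal{U}(pQp)$.

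Let $u_i \in \mathcal{U}(pQp)$ be a net as in Theorem \ref{popa}(1). For $b,c \in M$ we have $e_Nbu_i^*c\Omega=E_N(bu_i^*c)\Omega \rightarrow 0$, so $e_Nbu_i^* \rightarrow 0$ strongly. Therefore
\[ \rho(ae_Nb)=\rho(u_iae_Nbu_i^*) \rightarrow 0 \quad \text{for all } a,b \in M. \]
Thus $\rho=0$, which is absurd.
\end{proof}

The next lemma is not needed for Theorem \ref{ultra}.

\begin{lem} \label{absorb}
Let $N \subset M$ be mixing.
\begin{enumerate}
\item If $C \subset 1_CN1_C$ is diffuse, then $C' \cap 1_CM1_C \subset N$.
\item If $Q \subset 1_QM1_Q$ is diffuse and with expectation, and $Q \prec_M N$, then $Q \vee (Q' \cap 1_QM1_Q) \prec_M N$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Take $u \in \mathcal{U}(C^\omega)$ as in \eqref{unitary}. Every $y \in C' \cap 1_CM1_C$ satisfies $y=E^\omega(u^*yu)=E^\omega(u^*E_N(y)u) \in N$.

(2) Put $Q^c=Q' \cap 1_QM1_Q$ and take $p,\pi,v$ as in the definition of $Q \prec_M N$. For $y \in Q^c$, the element $vyv^*$ commutes with the diffuse algebra $\pi(pQp)$, so it lies in $N$. Hence $vxyv^*=\pi(pxp)vyv^* \in N$ for $x \in Q$, and $v(Q \vee Q^c)v^* \subset N$. Since $v^*v \in (pQp)' \cap pMp=pQ^c \subset Q \vee Q^c$, conjugation by $v$ is the required morphism.
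\end{proof}

\section{Spectral gap for twisted embeddings}

In this section $M \subset \tM$ is an inclusion with expectation $E_M$ which is \emph{coarse}, meaning that the $M$-$M$-bimodule $L^2(\tM) \ominus L^2(M)$ is weakly coarse. We fix a properly non-amenable subalgebra with expectation $Q \subset qMq$, where $q=1_Q$.

\begin{lem}[Spectral gap] \label{gap}
If $H$ is a weakly coarse bimodule over $M$ or over $Q$, then $\Hom_Q(H)=0$.
\end{lem}
\begin{proof}
The polar part of an element of $\Hom_Q(H)$ embeds $L^2(Qz)$ into $H$, where $z \in \mathcal{Z}(Q)$ is its support. So $Qz$ is amenable and $z=0$.
\end{proof}

\begin{lem} \label{states}
Let $K$ be any $\tM$-$\tM$-bimodule and let $\eta$ be in the range of some $T \in \Hom_Q(K)$. Then for all $y \in \tM$ we have
\[ \langle y\eta,\eta \rangle=\langle E_M(y)\eta,\eta \rangle \quad \text{and} \quad \langle \eta y,\eta \rangle=\langle \eta E_M(y),\eta \rangle. \]
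\end{lem}
\begin{proof}
We may assume that $\|T\|<1$ and, since $\eta=q\eta q$, that $y \in q\tM q$. The formula
\[ E(y)=T^*yT+(q-T^*T)E_Q(E_M(y)) \]
defines a faithful normal conditional expectation from $q\tM q$ onto $Q$. Let $W \in \Hom_Q(L^2(\tM))$ implement it. Lemma \ref{gap} gives $(1-e_M)W=0$, so
\[ E(y)=W^*e_Mye_MW=E(E_M(y)). \]
Hence $T^*yT=T^*E_M(y)T$, which is the first identity. The second one is the first one for the conjugate bimodule of $K$.
\end{proof}

\begin{theo} \label{twist}
Let $(\theta_t)_{0<t<1}$ be automorphisms of $\tM$ such that $\theta_t^{-1}(a) \rightarrow a$ $*$-strongly as $t \rightarrow 0$, for all $a \in M$. Let $H$ be an $M$-$M$-bimodule and let $K$ be an $\tM$-$\tM$-bimodule. Suppose that
\begin{itemize}
\item $K$ is weakly coarse as an $M$-$M$-bimodule,
\item for every $t$ there is an injective bounded operator $S_t: H \rightarrow K$ such that $S_t(a\xi b)=\theta_t(a)S_t(\xi)\theta_t(b)$ for all $a,b \in M$ and $\xi \in H$.
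\end{itemize}
Then $\Hom_Q(H)=0$.
\end{theo}
\begin{proof}
The polar part $U_t$ of $S_t$ is an isometry and satisfies the same intertwining relation as $S_t$. Let $T \in \Hom_Q(H)$ and let $\xi$ be in the range of $T$. Lemma \ref{states} applies to $U_tT$ and to the bimodule $K$ with both actions twisted by $\theta_t$. For $y \in \tM$ it gives
\[ \|\theta_t(y)U_t\xi\|^2=\langle \theta_t(E_M(y^*y))U_t\xi,U_t\xi \rangle=\langle E_M(y^*y)\xi,\xi \rangle, \]
and likewise $\|(U_t\xi)\theta_t(y)\|^2=\langle \xi E_M(yy^*),\xi \rangle$. Taking $y=\theta_t^{-1}(a)-a$ with $a \in Q$, we obtain, as $t \rightarrow 0$,
\[ \|aU_t\xi-U_t(a\xi)\| \rightarrow 0 \quad \text{and} \quad \|(U_t\xi)a-U_t(\xi a)\| \rightarrow 0. \]
The range of $T$ is invariant under both actions of $Q$. So for any finite family $a_i,b_i \in Q$,
\[ \Big\| \sum_i a_i\xi b_i \Big\|=\lim_{t \rightarrow 0} \Big\| \sum_i a_i(U_t\xi)b_i \Big\| \leq \Big\| \sum_i a_i \otimes b_i^{op} \Big\|_{\min}\|\xi\|. \]
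Thus the closure of the range of $T$ is a weakly coarse $Q$-$Q$-bimodule, and $T=0$ by Lemma \ref{gap}.
\end{proof}

\section{Bernoulli crossed products}

Let $A_0$, $\varphi_0$ and $\Gamma$ be as in Theorem \ref{solid}, and write $\Omega_0=\varphi_0^{1/2}$. Put $(A,\varphi)=(A_0,\varphi_0)^{\ovt \Gamma}$ and let $\sigma_h$ be the shift which moves the site $g$ to the site $hg$. Elementary tensors are always finitely supported. Let $M=A \rtimes_\sigma \Gamma$, with canonical unitaries $u_h$ and with the canonical extension of $\varphi$. Let $N=\mathcal{L}(\Gamma)$, with the expectation $E_N(au_h)=\varphi(a)u_h$ for $a \in A$.

Let $\tM$ be the Bernoulli crossed product with base $A_0 \ovt A_0 \ovt L^\infty[0,1]$ and base state $\varphi_0 \otimes \varphi_0 \otimes \mathrm{Leb}$. Its canonical state is again denoted by $\varphi$. We have
\[ \tM=(A \ovt B) \rtimes \Gamma \quad \text{where} \quad B=(A_0 \ovt L^\infty[0,1])^{\ovt \Gamma}. \]
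So the first copy of $A_0$ gives an inclusion $M \subset \tM$, with a $\varphi$-preserving expectation $E_M$.

View the elements of the base of $\tM$ as functions from $[0,1]$ to $A_0 \ovt A_0$. For $0<t<1$, let $\theta_t^0$ be the automorphism which applies the tensor flip over $[0,t)$ and the identity over $[t,1]$. It preserves the state. Applying it at every site and fixing each $u_h$ defines a $\varphi$-preserving involutive automorphism $\theta_t$ of $\tM$. Let $\Theta_t$ be the unitary $x\Omega \mapsto \theta_t(x)\Omega$ of $L^2(\tM)$. Acting entrywise, it preserves $L^2(\tM^\omega)$ and satisfies
\begin{equation} \label{covariance}
\Theta_t(a\xi b)=\theta_t(a)\Theta_t(\xi)\theta_t(b) \quad \text{for all } a,b \in \tM.
\end{equation}
Since $\theta_t^0$ changes a function only on a set of measure $t$, we see on elementary tensors that $\Theta_t \rightarrow 1$ strongly on $L^2(\tM)$ as $t \rightarrow 0$. Hence $\theta_t(x) \rightarrow x$ $*$-strongly for all $x \in \tM$.

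\begin{lem} \label{mixing}
The inclusion $N \subset M$ is mixing.
\end{lem}
\begin{proof}
Let $v=(v_n)^\omega$ and $w=(w_n)^\omega$ be in $N^\omega \ominus N$. This space is stable under multiplication by the $u_g$. So by normality and density it is enough to show that $\lim_\omega \varphi(c^*v_n^*aw_nb)=0$ when $a,b,c \in A$ are finitely supported and $\varphi(a)=0$. In terms of the Fourier coefficients of $v_n,w_n \in N$, we have
\[ \varphi(c^*v_n^*aw_nb)=\sum_{h \in \Gamma} \overline{v_n(h)}\,w_n(h)\,\varphi(\sigma_h(c^*)a\sigma_h(b)). \]
The last factor vanishes for all but finitely many $h$, and $\lim_\omega w_n(h)=0$ for each $h$.
\end{proof}

\begin{lem} \label{coarse}
The inclusion $M \subset \tM$ is coarse.
\end{lem}
\begin{proof}
Let $\kappa$ be the shift representation of $\Gamma$ on $L=L^2(B) \ominus \C\Omega$. The map $bx\Omega \mapsto b\Omega \otimes x\Omega$, for $b \in B$ and $x \in M$, identifies $L^2(\tM) \ominus L^2(M)$ with $L \otimes L^2(M)$. Here $u_g$ acts on the left as $\kappa_g \otimes u_g$, while the left action of $A$ and the right action of $M$ only involve the second leg.

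Decompose $L=\bigoplus_F L_F$ according to the non-empty finite set $F$ of sites at which a tensor is orthogonal to the state vector. Then $\kappa_gL_F=L_{gF}$. So the isometry given on $L_F$ by $\xi \mapsto \xi \otimes |F|^{-1/2}1_F$ embeds $\kappa$ into $\kappa \otimes \lambda$, which is a multiple of the regular representation $\lambda$ by Fell's absorption principle. Our bimodule is therefore contained in a multiple of $\ell^2(\Gamma) \otimes L^2(M)$, with the analogous actions. The map $\delta_g \otimes \xi \mapsto u_g\Omega \otimes_A u_g^*\xi$ identifies this last bimodule with $L^2(M) \otimes_A L^2(M)$, which is weakly coarse because $A$ is amenable.
\end{proof}

We come to the main estimate.

\begin{lem} \label{noise}
For all $\xi \in L^2(M^\omega) \ominus \cH(N,M)$ and $\eta \in \cH(M,\tM)$, we have
\[ |\langle \Theta_t\xi,\eta \rangle| \leq \sqrt{1-t}\,\|\xi\|\,\|\eta\|. \]
\end{lem}
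\begin{proof}
By density we may assume that $\eta$ is a finite sum of vectors $bxc\Omega$, where $x \in M^\omega$ and $b,c \in B$ are elementary tensors whose entries in $A_0$ are analytic. Let $F \subset \Gamma$ be a finite set containing the supports of these tensors. Let $V \subset A_0$ be the finite-dimensional space spanned by $1$, by their entries in $A_0$, and by the products of two such entries. For $g,h \in \Gamma$, let $p_{g,h}$ be the projection of $L^2(A_0)$ onto $V\Omega_0$ if $g \in F \cup hF$, and onto $\C\Omega_0$ otherwise. Then $r_h=\bigotimes_g p_{g,h}$ is a finite rank projection on $L^2(A)$. The Fourier expansion $\sum_h x_hu_h$ gives decompositions
\[ L^2(M)=\bigoplus_{h \in \Gamma} L^2(A), \qquad L^2(\tM)=\bigoplus_{h \in \Gamma} L^2(A) \otimes L^2(A) \otimes L^2([0,1]^\Gamma), \]
and on these spaces we define the projections $R=\bigoplus_h r_h$ and $\widetilde{R}=\bigoplus_h 1 \otimes r_h \otimes 1$.

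\medskip
\emph{\textsc{Step 1} - We have $\widetilde{R}\eta=\eta$.}

Let $b,c$ be among the above tensors and let $x \in M$. The $h$-th Fourier coefficient of $bxc$ is $x_h \otimes b\sigma_h(c)$. The tensor $b\sigma_h(c)$ is supported in $F \cup hF$ and its entries in $A_0$ belong to $V$. So $\widetilde{R}$ fixes $bxc\Omega$, and the same follows for $x \in M^\omega$.

\medskip
\emph{\textsc{Step 2} - We have $R\xi=0$.}

Let $\mathcal{E}$ be a $\varphi$-orthonormal basis of $V^{\otimes F} \subset A$, and write $d\Omega=\Omega d'$ for $d \in \mathcal{E}$. If $h \notin FF^{-1}$, then $F$ and $hF$ are disjoint, so the vectors $a\sigma_h(d)u_h\Omega=au_h\Omega d'$ with $a,d \in \mathcal{E}$ form an orthonormal basis of the range of $r_h$ in the $h$-th summand. The remaining $r_h$ add up to a finite rank projection $R_0$. Therefore
\[ \|R\zeta\|^2 \leq \|R_0\zeta\|^2+\sum_{a,d \in \mathcal{E}} \|e_N(a^*\zeta d'^*)\|^2 \]
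for all $\zeta \in L^2(M)$, and hence also for $\zeta=\xi$. Now $R_0\xi=0$ because $\xi \perp L^2(M)$. The other terms vanish because $a^*\xi d'^*$ is orthogonal to $\cH(N,M)$, which contains $L^2(N^\omega)$.

\medskip
\emph{\textsc{Step 3} - We have $\|\widetilde{R}\Theta_t\zeta\|^2 \leq (1-t)\|\zeta\|^2+t\|R\zeta\|^2$ for all $\zeta \in L^2(M)$.}

On each summand $L^2(A)$ of $L^2(M)$, the map $\Theta_t$ is the tensor power of the isometry $j$ defined on $L^2(A_0)$ by
\[ j\alpha=\alpha \otimes \Omega_0 \otimes 1_{[t,1]}+\Omega_0 \otimes \alpha \otimes 1_{[0,t)}. \]
Since $p_{g,h}$ fixes $\Omega_0$, we have $j^*(1 \otimes p_{g,h} \otimes 1)j=(1-t)+tp_{g,h}$. So the claim amounts to
\[ \bigotimes_{g \in \Gamma} \big( (1-t)+tp_{g,h} \big) \leq (1-t)+tr_h. \]
This holds because the left-hand side equals $1$ on the range of $r_h$ and is at most $1-t$ on its orthogonal complement.

\medskip
The inequality of Step 3 passes to the ultrapower, and the three steps give
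\[ |\langle \Theta_t\xi,\eta \rangle|=|\langle \widetilde{R}\Theta_t\xi,\eta \rangle| \leq \sqrt{1-t}\,\|\xi\|\,\|\eta\|. \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{ultra}]
Put $q=1_Q$ and
\[ H=L^2(M^\omega) \ominus \cH(N,M), \qquad K=L^2(\tM^\omega) \ominus \cH(M,\tM). \]
The $\tM$-$\tM$-bimodule $K$ is orthogonal to $L^2(M^\omega)$, so it lies in the Hilbert space ultrapower of $L^2(\tM) \ominus L^2(M)$. By Lemma \ref{coarse}, it is weakly coarse over $M$. Let $S_t: H \rightarrow K$ be $\Theta_t$ followed by the projection onto $K$. Lemma \ref{noise} says that $\|S_t\xi\|^2 \geq t\|\xi\|^2$, so $S_t$ is injective. By \eqref{covariance}, Theorem \ref{twist} applies and $\Hom_Q(H)=0$. Together with Lemmas \ref{mixing} and \ref{induced}, this gives
\[ \Hom_Q(L^2(M^\omega) \ominus L^2(M))=0. \]

Let $x \in Q' \cap qM^\omega q$, put $y=x-E^\omega(x)$, and let $W: L^2(Q) \rightarrow L^2(M)$ implement $E_Q$. Then $yW$ belongs to the above space. So $E_Q(E^\omega(y^*y))=(yW)^*(yW)=0$, whence $y=0$ and $x \in M$. Finally, if $Q' \cap qMq$ had a non-zero diffuse direct summand, then \eqref{unitary} would produce an element of $Q' \cap qM^\omega q$ outside $M$.
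\end{proof}

\begin{proof}[Proof of Theorem \ref{solid}]
Let $z_0$ be the largest central projection of $Q$ such that $Qz_0$ is amenable. By Theorem \ref{ultra} and \eqref{unitary}, the center of $Q(1_Q-z_0)$ is discrete. Let $z_1,z_2,\dots$ be its minimal projections and let $P=Qz_n$ with $n \geq 1$. Then $P$ is a non-amenable factor with expectation and $P \nprec_M N$.

By Theorem \ref{ultra}, every $x \in P' \cap P^\omega$ lies in $M$, so $x=E^\omega(x) \in \mathcal{Z}(P)$. Hence $P$ is full.

Suppose that $P=P_1 \ovt P_2$, where neither factor is of type $\mathrm{I}$. Both are diffuse and with expectation, and we may assume that $P_1$ is non-amenable. It commutes with $P_2^\omega$, which is not contained in $M$ by \eqref{unitary}. So $P_1 \prec_M N$ by Theorem \ref{ultra}. Lemma \ref{absorb}(2) and Theorem \ref{popa}(2) then give $P \prec_M N$, a contradiction. Hence $P$ is prime.

Next, suppose that $M$ is not solid. Then there is a non-zero properly non-amenable subalgebra with expectation $Q \subset 1_QM1_Q$ whose center is diffuse. By what we have just proved, $Q \prec_M N$. So a non-zero corner of $Q$ is isomorphic to a subalgebra of a corner of $N$. This subalgebra is properly non-amenable and has diffuse center, so $N$ is not solid.

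Finally, let $\Gamma$ be non-amenable and $A_0 \neq \C$. It remains to check the standard facts that $M$ is a non-amenable factor and that $M \nprec_M N$, so that the first part applies to $Q=M$. The algebra $M$ is non-amenable because $N$ is. Its center lies in $N$ by Lemma \ref{absorb}(1), and a comparison of Fourier coefficients shows that an element of $N$ which commutes with $A$ is scalar. The algebra $A$ is diffuse: otherwise the density of $\varphi$ on its discrete part would have a non-zero $\Gamma$-invariant spectral projection of finite rank, whereas $\sigma$ is ergodic and $A$ is infinite-dimensional. Let $C \subset A$ be a diffuse abelian subalgebra with expectation and let $w_n \in \mathcal{U}(C)$ tend weakly to $0$. For $a,b \in A$ and $g,h \in \Gamma$ we have
\[ E_N(u_gaw_nbu_h)=\varphi(aw_nb)u_{gh} \rightarrow 0. \]
Since $\|E_N(xw_ny)\|_2$ is bounded both by $\|x\|\,\|y\Omega\|$ and by $\|x^*\Omega\|\,\|y\|$, it follows that $\|E_N(xw_ny)\|_2 \rightarrow 0$ for all $x,y \in M$. Theorem \ref{popa} gives $C \nprec_M N$, and then $M \nprec_M N$.
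\end{proof}

\end{document}
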